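# All typical scales under a lower Ricci curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen proved that a collapsing sequence with a lower Ricci bound has one sequence of scales at which, at most points, it converges to the product of a Euclidean space and a compact space. We find all such scales, with estimates on a single manifold. A unit ball has $n$ explicit scales $r_1\ge\dots\ge r_n$. Outside a set of relative volume $\varepsilon$, and up to a factor $C(n)\varepsilon^{-C(n)}$, every $r$-ball has volume $\prod_j\min(r,r_j)$ and the manifold almost splits off $\mathbb R^k$ exactly below the scale $r_k$. This determines the Euclidean factor of every blow-up at these points, and the size and dimension of its compact factor. The compact factor is a Lipschitz function of the base point. An example shows that its homeomorphism type can change.

## 1. Introduction

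Throughout, manifolds are complete, connected, of dimension $n\ge2$, and satisfy $\operatorname{Ric}\ge-(n-1)$. We write $|A|$ for volume, $v_x(r)=|B_r(x)|$, and $\operatorname{avg}_A$ for the mean over $A$. The letters $c,C$ denote positive constants depending only on $n$, and $a\asymp b$ means $ca\le b\le Ca$. Limits are pointed measured Gromov–Hausdorff limits with renormalized volume. Their dimension is the essential dimension of Colding and Naber [CN].

### Known results

Suppose that $\operatorname{Ric}_{M_i}\ge-1/i$ and $(M_i,p_i)\to\mathbb R^k$ with $k<n$. The Rescaling Theorem of Kapovitch and Wilking [KW, Theorem 5.1] gives, along a subsequence, scales $\lambda_i\to\infty$ and a nontrivial compact space $K$ such that $\lambda_iM_i\to\mathbb R^k\times K$ at most base points. A version for RCD spaces is proved in [DSZZ].

Jansen [J] allowed an arbitrary limit $X$ of dimension $k<n$. For each $\varepsilon$ she found sets $G_i\subset B_1(p_i)$ of relative volume at least $1-\varepsilon$, scales $\lambda_i\to\infty$, and a constant $D$ with the following properties. Every sublimit of $(\lambda_iM_i,q_i)$ with $q_i\in G_i$ is $\mathbb R^k\times K$, where $K$ is compact and $D^{-1}\le\operatorname{diam}K\le D$. Along a fixed subsequence, $\dim K$ is independent of the base points. In this theorem both $\lambda_i$ and $D$ depend on $\varepsilon$ and on the sequence, and only the first collapsing scale is described.

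The recent proofs of Gromov's volume growth conjecture [A, Ge, KZ, Ko] give upper volume bounds under additional curvature assumptions. In [A] and [KZ] these bounds come from the absence of large almost splitting balls. They are one-sided, and do not describe the balls around most points.

### New results

For a map $u$ into $\mathbb R^k$, let $\Gamma_u=(\langle\nabla u_a,\nabla u_b\rangle)_{ab}$.

**Definition.** A *$k$-chart of radius $s\in(0,1]$ at $x$* is a harmonic map $u:B_s(x)\to\mathbb R^k$ with
$$u(x)=0,\qquad \Gamma_u(x)=I,\qquad \operatorname{avg}_{B_r(x)}|\operatorname{Hess}u|^2\le s^{-2}\quad\text{for all }0<r<s.$$
The *splitting radius* $s_k(x)$ is the supremum of the radii of $k$-charts at $x$.

Restricting a chart or dropping components gives a chart. Harmonic coordinates then show that $1=s_0\ge s_1\ge\dots\ge s_n>0$. At all scales much smaller than $s_k(x)$, the manifold almost splits off $\mathbb R^k$ at $x$ (Lemma 1).

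For a ball $B$ put $V_B(r)=\exp\operatorname{avg}_{x\in B}\log v_x(r)$. The *scales of $(M,p)$* are
$$r_k=\frac{W_{k-1}}{W_k}\quad(1\le k\le n),\qquad\text{where}\quad W_k=\sup_{0<r\le1}r^{-k}V_{B_1(p)}(r).$$
Since $W_{k-1}\le W_k$ and $W_k^2\le W_{k-1}W_{k+1}$, we have $r_0:=1\ge r_1\ge\dots\ge r_n>0$.

**Theorem A.** *There are $\alpha=\alpha(n)\in(0,1]$ and a Borel function $\Lambda\ge1$ on $B_1(p)$ with $\operatorname{avg}_{B_1(p)}\Lambda^\alpha\le C$ such that*
$$\Lambda(x)^{-1}\le\frac{v_x(r)}{\prod_{j=1}^n\min(r,r_j)}\le\Lambda(x),\qquad \Lambda(x)^{-1}\le\frac{s_k(x)}{r_k}\le\Lambda(x)$$
*for all $x\in B_1(p)$, $0<r\le1$ and $1\le k\le n$. Moreover, $\log s_k$ has mean oscillation at most $C$ on every ball of radius at most $1$.*

In particular,
$$|B_1(p)|\asymp r_1\cdots r_n\asymp\exp\operatorname{avg}_{B_1(p)}\log(s_1\cdots s_n).$$
This is an analogue, with splitting radii in place of widths, of Perelman's product formula for nonnegative sectional curvature [P].

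To compare compact factors we use the Gromov–Wasserstein distance. For probability spaces carrying bounded functions $\chi,\chi'$ of two variables, set
$$d_{GW}\big((S,\chi,\mu),(S',\chi',\mu')\big)=\inf_\pi\iint|\chi(y,z)-\chi'(y',z')|\,d\pi(y,y')\,d\pi(z,z'),$$
where $\pi$ runs over the couplings of $\mu$ and $\mu'$. Gluing couplings gives the triangle inequality. For compact metric probability spaces with full support we take $\chi=d^2$. Then $d_{GW}$ vanishes exactly when there is a measure-preserving isometry [M].

**Theorem B.** *For every $(M,p)$ and $\varepsilon\in(0,1)$ there is a Borel set $G_\varepsilon\subset B_1(p)$ of relative volume at least $1-\varepsilon$, increasing as $\varepsilon$ decreases, such that the following holds with $D=C\varepsilon^{-C}$.*

*Let $(M_i,p_i)$ be any sequence, with scales $r^i_j$ and sets $G^i_\varepsilon$. Let $\sigma_i\to0$ be any positive sequence such that $r_j^i/\sigma_i\to a_j\in[0,\infty]$ for $1\le j\le n$. Put*
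$$k=\#\{j:a_j=\infty\},\qquad l=\#\{j:a_j>0\},\qquad a_{n+1}=0.$$

**(a)** *If $q_i\in G^i_\varepsilon$, then every sublimit of $(\sigma_i^{-1}M_i,q_i)$ is, up to normalization of the measure, a product $\mathbb R^k\times K$. Here $K$ is a compact metric probability space with*
$$D^{-1}a_{k+1}\le\operatorname{diam}K\le Da_{k+1},\qquad \dim K=l-k.$$

**(b)** *Suppose $a_{k+1}>0$. If $q_i,q_i'\in G^i_\varepsilon$ give factors $K,K'$ along the same subsequence, then along that subsequence*
$$d_{GW}(K,K')\le D\,a_{k+1}^2\,\liminf_i\frac{d(q_i,q_i')}{r_k^i}.$$

The condition on $\sigma_i$ always holds after passing to a subsequence. Thus Theorem B covers every blow-up based in $G_\varepsilon$. In Jansen's setting it gives the following.

**Corollary C.** *Let $(M_i,p_i)\to(X,p,\nu)$ with $\dim X=k<n$ and $\nu(B_1(p))=1$. Jansen's theorem holds for all $\varepsilon$ simultaneously, with*
$$\lambda_i=1/r^i_{k+1},\qquad G_i=G^i_\varepsilon,\qquad D=C\varepsilon^{-C}.$$
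*After passing to one subsequence, there are compact sets $X_\varepsilon\subset \bar B_1(p)$ with $\nu(X_\varepsilon)\ge1-\varepsilon$, and compact metric probability spaces $K_x$ for $x\in\bigcup_\varepsilon X_\varepsilon$, with the following properties. If $q_i\in G_\varepsilon^i$ converge to $x$, then $x\in X_\varepsilon$ and every sublimit of $(\lambda_iM_i,q_i)$ is $\mathbb R^k\times K_x$. The map $x\mapsto K_x$ is $d_{GW}$-Lipschitz on each $X_\varepsilon$.*

Polynomial growth of $D$ in $1/\varepsilon$ is unavoidable (Section 7), although our exponent is not explicit. Also, constancy of dimension cannot be improved to constancy of topology.

**Theorem D.** *For large $m$ there are metrics $g_\delta$ on $S^1\times S^{m+1}\times S^2$ with $\operatorname{Ric}\ge-(n-1)$, $n=m+4$, that collapse to $\mathbb R/\mathbb Z$ as $\delta\to0$ and have the following property. For any base points converging to $t$, every sublimit of $\delta^{-2}g_\delta$ is $\mathbb R\times K_t$. The space $K_t$ is homeomorphic to $S^3$ for $t\in[0,\frac12]$, and to $S^2\times[0,1]$ for $t\in(\frac12,1)$.*

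Several ideas come from earlier work. Maximal functions of Hessians, stopping at the first non-Euclidean scale, and gradient flows of harmonic functions are from [KW]. Comparing scales along extendable geodesics by means of [CN] is from [J]. The induction in Proposition 5 is related to Antonelli's rank improvement [A].

## 2. Tools

We freely use Bishop–Gromov comparison, the Vitali covering lemma, the weak $(1,1)$ maximal inequality, Buser's Poincaré inequality and the Li–Schoen mean value inequality. If $B$ has radius $R$, $x\in B$ and $0<d\le2R$, then
$$B\cap B_d(x)\ \text{ contains a ball of radius }d/4. \tag{1}$$
To see this, move $x$ towards the center of $B$ by at most $d/4$.

We also use the following results.

**(R1)** [CN, §3.3] If $\gamma:[0,\ell]\to M$ is a unit speed minimizing geodesic with $\ell\le1$, then $v_{\gamma(s)}(r)\le Cv_{\gamma(t)}(r)$ for $s,t\in[\ell/4,3\ell/4]$ and $0<r\le1$. (Colding and Naber treat $r\le c\ell$. The other radii follow from Bishop–Gromov.)

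**(R2)** [KW, Lemma 2.1] Suppose $\operatorname{Ric}_{N_i}\ge-o(1)$ and $(N_i,x_i)\to(Y,\nu)$. Let $u_i:B_{R_i}(x_i)\to\mathbb R^k$ be harmonic and uniformly Lipschitz, with $R_i\to\infty$ and $u_i(x_i)=0$. Assume that
$$\operatorname{avg}_{B_R(x_i)}\big(|\Gamma_{u_i}-I|+|\operatorname{Hess}u_i|^2\big)\to0\quad\text{for every }R.$$
Then $Y=\mathbb R^k\times Z$, and $u_i$ subconverges to the projection. By the splitting theorem [CC1, CC2, Gi], $k\le n$ and $\nu=\mathcal L^k\otimes\mu$, where $(Z,\mu)$ is a point or an $\mathrm{RCD}(0,n-k)$ space. In particular, $Z$ satisfies Bishop–Gromov, and any line in $Z$ splits off.

**(R3)** [CC1], [ChN, Lemma 1.21] For each $\delta>0$ there is $\delta'=\delta'(n,\delta)>0$ with the following property. If $\operatorname{Ric}\ge-\delta'$ and $B_{1/\delta'}(x)$ is $\delta'$-close to a ball in some $\mathbb R^k\times Z$, then there is a harmonic $w:B_2(x)\to\mathbb R^k$ with $\operatorname{avg}_{B_2(x)}(|\Gamma_w-I|+|\operatorname{Hess}w|^2)\le\delta$.

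**(R4)** [CN], [CC2], [AHT, Theorem 4.1] If a limit $(Y,\nu)$ has dimension $l$, then $\lim_{r\to0}r^{-l}\nu(B_r(y))\in(0,\infty)$ for $\nu$-almost every $y$.

**(R5)** (Segment inequality [CC1].) For $f\ge0$ and $r\le5$, the mean over $(y,z)\in B_r(x)^2$ of the integral of $f$ along the minimizing geodesic $\gamma_{yz}$ is at most $Cr\operatorname{avg}_{B_{2r}(x)}f$.

## 3. Three lemmas on charts

We first record how to normalize a harmonic map. Let $w$ be harmonic on $B_t(y)$, where $t\le1$. Suppose that $|\Gamma_w(y)-I|\le\frac12$ and $\operatorname{avg}_{B_r(y)}|\operatorname{Hess}w|^2\le A^2$ for all $r<t$. Then
$$\Gamma_w(y)^{-1/2}(w-w(y))\ \text{ is a chart at $y$ of radius }\min\big(t,\tfrac1{2A}\big). \tag{2}$$

**Lemma 1.** *Let $u$ be a $k$-chart of radius $s$ at $x$.*

*(a) There is $L=L(n)\ge1$ with $|du|\le L$ on $B_{s/4}(x)$. Also $\operatorname{avg}_{B_r(x)}|\Gamma_u-I|\le Cr/s$ for $r\le s/4$.*

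*(b) For $\tau\in(0,1)$ there is $C_\tau=C(n,\tau)$ such that the following holds if $R\le s/C_\tau$. Outside a subset of $B_R(x)$ of relative volume at most $\tau$, we have $|\Gamma_u(y)-I|\le C_\tau R/(2s)$, and $\Gamma_u(y)^{-1/2}(u-u(y))$ is a chart at $y$ of radius $s/C_\tau$.*

*(c) Let $u_i$ be $k$-charts of radii $S_i$ at $x_i\in M_i$, and let $\sigma_i/S_i\to0$. Then every sublimit of $(\sigma_i^{-1}M_i,x_i)$ is a product $\mathbb R^k\times Z$, and $u_i/\sigma_i$ subconverges to the projection.*

*Proof.* (a) We have $|\nabla|du||\le|\operatorname{Hess}u|$. Apply the Poincaré inequality on the balls $B_{2^{-j}r}(x)$ and sum over $j$. This gives
$$\operatorname{avg}_{B_r(x)}\big||du|-\sqrt k\big|^2\le Cr^2/s^2\qquad(r<s). \tag{3}$$
Bochner's formula gives $\Delta|du|^2\ge-2(n-1)|du|^2$, so the mean value inequality bounds $|du|$ on $B_{s/4}(x)$. On that ball $|\nabla\Gamma_u|\le C|\operatorname{Hess}u|$, and the same summation proves the estimate for $\Gamma_u$.

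(b) Use Chebyshev's inequality for $\Gamma_u-I$, and the maximal inequality for $|\operatorname{Hess}u|^21_{B_{2R}(x)}$. Outside a set of relative volume $\tau$ we obtain
$$|\Gamma_u(y)-I|\le \frac{CR}{\tau s},\qquad\operatorname{avg}_{B_r(y)}|\operatorname{Hess}u|^2\le \frac{C}{\tau s^2}\quad(r\le R).$$
The second bound also holds for $R\le r<s/2$, because then $B_r(y)\subset B_{2r}(x)$. Now apply (2).

(c) This follows from (a) and (R2). ∎

By (3) and interior elliptic estimates, charts at points $x_j\to x$ with radii tending to $s>0$ subconverge to a chart of radius $s$ at $x$. Hence the supremum defining $s_k$ is attained, and $s_k$ is upper semicontinuous.

The next lemma says that a chart which shrinks a distance by half detects another direction.

**Lemma 2.** *There is $\eta=\eta(n)\in\big(0,\min(\frac1{100},\frac1{n+1})\big)$ with the following property. Let $u$ be a $k$-chart of radius $s$ at $x$, where $0\le k\le n$. Suppose that $0<\rho=d(x,y)\le\eta s$ and $|u(y)|\le\rho/2$. Then $k<n$ and*
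$$|B_\rho(x)\cap\{s_{k+1}\ge\eta\rho\}|>\eta|B_\rho(x)|.$$

*Proof.* Otherwise take counterexamples with $\eta=1/i$ and $k$ fixed. By Lemma 1(c), $(\rho_i^{-1}M_i,x_i)$ subconverges to $(\mathbb R^k\times Z,(0,o))$. A limit of the points $y_i$ is at distance $1$ from the base point, and its Euclidean component has norm at most $\frac12$. So $Z$ is not a point.

Choose $z\in Z$ in the interior of a minimizing segment, with $d(z,o)<\frac12$. By the splitting theorem, a tangent cone at $(0,z)$ splits off $\mathbb R^{k+1}$. In particular $k<n$.

Fix a small $\delta=\delta(n)$ and points $z_i\to(0,z)$. There is a fixed $t\in(0,\frac14)$ such that, for large $i$, (R3) applies with $k+1$ factors to $((t\rho_i)^{-1}M_i,z_i)$. By Chebyshev's inequality, the maximal inequality and (2), we have $s_{k+1}\ge t\rho_i$ on half of $B_{t\rho_i}(z_i)$. This half lies in $B_{\rho_i}(x_i)$ and has volume at least $ct^n|B_{\rho_i}(x_i)|$. For large $i$ this is a contradiction. ∎

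We fix this $\eta$ from now on. In the opposite situation, volume grows with exponent $k$, and the error does not accumulate over the scales.

Fix $\phi\in C_c^\infty(B_1^{\mathbb R^k})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$. For a chart $u$ of radius $s$ at $x$ and a Lipschitz function $F$ on $B_{\eta s}(x)$, put
$$I_F(r)=r^{-k}\int_{B_{\eta s}(x)}F\,\phi(u/r),\qquad \bar F(r)=I_F(r)/I_1(r).$$

**Lemma 3.** *Let $u$ be a $k$-chart of radius $s$ at $x$, and let $0\le\rho\le\eta s$. Suppose that*
$$|u(y)|>\tfrac12d(x,y)\quad\text{whenever }\rho<d(x,y)\le\eta s. \tag{4}$$
*Then $v_x(r)\asymp(r/s)^kv_x(s)$ for $\rho<r\le s$. Moreover, for $\rho<r<\eta s/4$,*
$$|\bar F'(r)|\le C\|F\|_\infty/s+C\operatorname{avg}_{B_{2r}(x)}|du(\nabla F)|. \tag{5}$$

*Proof.* If $k=0$, then $v_x$ is constant on $(\rho,\eta s]$, and the claims are immediate. Let $k\ge1$ and $\rho<r<\eta s/4$. On $B_{\eta s}(x)$, the function $\phi(u/r)$ is supported in $B_{2r}(x)$, by (4). It equals $1$ on $B_{r/(2L)}(x)$. Thus $I_1(r)\asymp r^{-k}v_x(r)$.

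Put $\psi_a(z)=z_a\phi(z)$. Then
$$I_F'(r)=-r^{-k-1}\sum_a\int F\,(\partial_a\psi_a)(u/r).$$
Test the equation $\Delta u_a=0$ against the compactly supported function $F\psi_a(u/r)$, and sum over $a$. This turns the last formula into
$$I_F'(r)=r^{-k}\sum_a\int\psi_a(u/r)\langle\nabla u_a,\nabla F\rangle+r^{-k-1}\sum_{a,b}\int F\,(\Gamma_u-I)_{ab}\,(\partial_b\psi_a)(u/r).$$
By Lemma 1(a),
$$|I_F'(r)|\le CI_1(r)\Big(\|F\|_\infty/s+\operatorname{avg}_{B_{2r}(x)}|du(\nabla F)|\Big).$$
For $F=1$ this says $|(\log I_1)'|\le C/s$. Integration gives the volume estimate, with Bishop–Gromov covering the radii $r\ge\eta s/4$. The quotient rule gives (5). ∎

## 4. Volumes of typical balls

For a ball $B$ of radius $R\le1$ and $x\in B$, put
$$H_B(x)=\exp\sup_{0<r\le R}\big|\log v_x(r)-\log V_B(r)\big|.$$

**Proposition 4.** *There is $\beta=\beta(n)>0$ with $\operatorname{avg}_BH_B^\beta\le C$.*

*Proof.* By scaling, assume $B=B_1(p)$. Let
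$$Q(x,y)=\exp\sup_{0<r\le1}|\log v_x(r)-\log v_y(r)|.$$
Let $\gamma$ be a unit speed minimizing geodesic of length $\ell\le2$. For $0<t\le\ell/2$, apply (R1) to $\gamma|_{[t/2,3t/2]}$. It gives $Q(\gamma(t'),\gamma(t))\le C$ for $t'\in[3t/4,t]$. Iterating from the midpoint towards both ends, we obtain, for $0<\delta\le\frac14$,
$$Q(\gamma(a\ell),\gamma(b\ell))\le\delta^{-C}\qquad\text{for }a,b\in[\delta/2,1-\delta/2]. \tag{6}$$

Let $\Omega\subset M\times M$ be the open set, of full measure, of pairs $(x,y)$ with $y\notin\operatorname{Cut}(x)$. Parametrize $\gamma_{xy}$ on $[0,1]$ and define
$$T_1(x,y)=(x,\gamma_{xy}(1-\delta)),\qquad T_2(x,y)=(\gamma_{xy}(\delta),y).$$
These are smooth injective maps $\Omega\to\Omega$ which do not increase $d=d(x,y)$. For $d\le2$, Bishop's comparison bounds their Jacobians below by
$$(1-\delta)\left(\frac{\sinh((1-\delta)d)}{\sinh d}\right)^{n-1}\ge1-C\delta.$$
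So $T_2T_1(\Omega\cap B^2)$ has volume at least $(1-C\delta)|B|^2$. It lies in $B_{1+2\delta}(p)^2$, which has volume at most $(1+C\delta)|B|^2$. It therefore covers $B^2$ except for a set of volume at most $C\delta|B|^2$.

On this image $Q\le\delta^{-C}$, by (6). Hence $\operatorname{avg}_{B^2}Q^\beta\le C$ for a small $\beta(n)$. Finally, $\log H_B(x)\le\operatorname{avg}_{y\in B}\log Q(x,y)$, and Jensen's inequality finishes the proof. ∎

If $R\ge t_1\ge\dots\ge t_n>0$ and $0\le k\le n$, then
$$\sup_{0<r\le R}r^{-k}\prod_{j=1}^n\min(r,t_j)=t_{k+1}\cdots t_n. \tag{7}$$
Consequently, if two such products agree on $(0,R]$ up to a factor $A$, then their parameters agree up to the factor $A^2$.

**Proposition 5.** *For every ball $B$ of radius $R\le1$ there are numbers $R\ge t_1\ge\dots\ge t_n>0$ such that*
$$V_B(r)\asymp\prod_j\min(r,t_j)\quad(0<r\le R),\qquad |B\cap\{s_k\ge t_k\}|\ge c|B|\quad(1\le k\le n).$$

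*Proof.* By scaling, assume $B=B_1(p)$. Write $V=V_B$ and $t_0=1$. We construct $t_k$ inductively so that
$$V(r)\asymp V(1)\prod_{j=1}^k\min(1,r/t_j) \tag{8}$$
holds for $t_k\le r\le1$, and so that
$$A_k=B_{(k+1)/(n+1)}(p)\cap\{s_k\ge t_k\}$$
has volume at least $c|B|$. Both statements are clear for $k=0$.

Suppose they hold for some $k\le n$. By Proposition 4 there is a subset $A\subset A_k$ with $|A|\ge c|B|$ on which $H_B\le C$. For each $x\in A$, choose a $k$-chart $u_x$ of radius $t_k$ at $x$. Put
$$\rho_x=\max\{d(x,y): d(x,y)\le\eta t_k,\ |u_x(y)|\le\tfrac12d(x,y)\},\qquad \rho=\inf_{x\in A}\rho_x.$$
Lemma 3 applies at $x$ with $\rho_x$. Since $v_x\asymp V$ for all $x\in A$, we get $V(r)\asymp(r/t_k)^kV(t_k)$ for $\rho<r\le t_k$. So (8) holds for $\rho<r\le1$.

Let $k<n$. As $r\to0$ we have $V(r)/r^n\to\omega_n$, the volume of the Euclidean unit ball. This forces $\rho>0$. Put $t_{k+1}=\eta\rho$. Since $V$ is doubling, (8) holds with $k+1$ in place of $k$ on $[t_{k+1},1]$.

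Vitali's lemma gives disjoint balls $B_{\rho_x}(x)$, $x\in A$, of total volume at least $c|B|$. They lie in $B_{(k+2)/(n+1)}(p)$. By Lemma 2, a fraction $\eta$ of each of them satisfies $s_{k+1}\ge\eta\rho_x\ge t_{k+1}$. This completes the induction step.

For $k=n$, Lemma 2 gives $\rho=0$. So (8) holds on all of $(0,1]$. Letting $r\to0$ gives $V(1)\asymp t_1\cdots t_n$, and the proposition follows. ∎

For $B=B_1(p)$, formula (7) shows that $t_k\asymp r_k$. Propositions 4 and 5 thus prove the volume estimate in Theorem A.

## 5. Proof of Theorem A

So far, charts of radius comparable to $r_k$ exist only on a fixed fraction of the ball. We first obtain a qualitative estimate on most of the ball, and then improve it to a power bound.

**Lemma 6.** *For each $\tau>0$ there is $\lambda=\lambda(n,\tau)$ such that $\lambda^{-1}r_k\le s_k\le\lambda r_k$ on $B=B_1(p)$ outside a set of volume at most $\tau|B|$.*

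*Proof.* Fix $A\ge1$. By Proposition 4, $|\{H_B>A\}|\le CA^{-\beta}|B|$.

*Upper bound.* It suffices to show that $H_B(x)\le A$ implies $s_k(x)\le C(n,A)r_k$. Otherwise there are examples with $H_{B_i}(x_i)\le A$ and $s_k(x_i)/r_k^i\to\infty$. By Lemma 1(c), a blow-up at $x_i$ at the scale $r_k^i$ splits off $\mathbb R^k$ with its measure. Its balls therefore have volume growth of order at least $R^k$. But Proposition 5 gives, for fixed $R\ge1$ and large $i$,
$$v_{x_i}(Rr_k^i)\le CA^2R^{k-1}v_{x_i}(r_k^i).$$
This is a contradiction.

*Lower bound.* We use a covering argument of Krylov–Safonov type. For $0<s\le t_k$, let $U_s=B\cap\{s_k<s\}$. This set is open, and $U_s\ne B$ by Proposition 5. For $x\in U_s$ put $d=\operatorname{dist}(x,B\setminus U_s)$. By (1) there is a ball $B'\subset B\cap B_d(x)\subset U_s$ of radius $d/4$. We claim that
$$\big|B'\cap\big(\{s_k\ge cA^{-2}s\}\cup\{H_B>A\}\big)\big|\ge c|B'|. \tag{9}$$

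Suppose first that $d\le c_1s$, with $c_1=c_1(n)$ small. Choose $y\in B\setminus U_s$ with $d(x,y)<2d$. Then $B'$ fills a definite fraction of $B_{3d}(y)$. Lemma 1(b) at $y$ shows that $s_k\ge cs$ on half of $B'$.

Now let $d>c_1s$. We may assume that $H_B\le A$ on at least half of $B'$, since otherwise (9) holds. By Proposition 4 there is then $z\in B'$ with $H_B(z)\le A$ and $H_{B'}(z)\le C$. So $V_B$ and $V_{B'}$ agree on $(0,d/4]$ up to a factor $CA$. By (7), the numbers $t_j'$ of Proposition 5 for $B'$ satisfy
$$t_k'\ge cA^{-2}\min(t_k,d/4)\ge cA^{-2}s.$$
Since $s_k\ge t_k'$ on a fraction $c$ of $B'$, (9) follows.

Put $s'=cA^{-2}s$, with the constant from (9). Vitali's lemma for the balls $B_d(x)$ gives
$$|U_s|\le C|U_s\setminus U_{s'}|+C|\{H_B>A\}|.$$
Hence $|U_{s'}|\le(1-c)|U_s|+|\{H_B>A\}|$. Starting at $s=t_k$ and iterating $m$ times, we obtain
$$\big|U_{(cA^{-2})^mt_k}\big|\le\big((1-c)^m+CA^{-\beta}\big)|B|.$$
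Choose $A$ and $m$ large. ∎

The next lemma is a form of the John–Strömberg inequality [S]. We include the proof.

**Lemma 7.** *There is $\tau_0=\tau_0(n)\in(0,\frac12)$ with the following property. Let $f$ be a real Borel function and $A>0$. Suppose that for every ball $B$ of radius at most $1$ there is a number $c_B$ with $|B\cap\{|f-c_B|>A\}|\le\tau_0|B|$. Then for all such balls and all integers $m\ge0$,*
$$|B\cap\{|f-c_B|>(2m+1)A\}|\le2^{-m}|B|.$$

*Proof.* We induct on $m$, for all balls at once. The case $m=0$ is trivial. Let $B$ have radius $R$, and put $E=B\cap\{|f-c_B|>A\}$.

At a density point $x\in E$, the ratio $|E\cap B_r(x)|/|B\cap B_r(x)|$ is continuous in $r$ and tends to $1$ as $r\to0$. If $\tau_0$ is small, (1) shows that it is less than $\frac12$ at $r=R/5$. So it equals $\frac12$ at some $r<R/5$.

By Vitali's lemma, choose disjoint such balls $B_j$ whose dilates $5B_j$ cover almost all of $E$. For small $\tau_0$,
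$$\sum_j|5B_j|\le C|E|\le\tfrac12|B|,\qquad |(B\cap B_j)\setminus E|\ge c|5B_j|>\tau_0|5B_j|.$$
The second inequality gives a point at which $f$ is within $A$ of both $c_B$ and $c_{5B_j}$. Thus $|c_B-c_{5B_j}|\le2A$. Apply the induction hypothesis to the balls $5B_j$ and sum. ∎

*Proof of Theorem A.* We check the hypothesis of Lemma 7 for $f=\log s_k$, with $A=A(n)$. Let $B$ have radius $R\le1$. Put $S=\sup_Bs_k$, and fix a large $C_1=C_1(n)>1$.

If $S\ge C_1R$, choose $y\in B$ with $s_k(y)\ge S/2$. Apply Lemma 1(b) on $B_{2R}(y)\supset B$. It gives $cS\le s_k\le S$ on $B$ outside a set of volume $\tau_0|B|$. Take $c_B=\log S$.

If $S<C_1R$, then $s_k\asymp\min(s_k,R)$ on $B$. The function $\min(s_k,R)/R$ is the splitting radius of $R^{-1}M$. So Lemma 6, applied in $R^{-1}M$, provides $c_B$. The ball $B_1(p)$ falls under this case, with $c_B=\log r_k$.

Lemma 7 now gives the bound on the mean oscillation. It also gives $\operatorname{avg}_{B_1(p)}(s_k/r_k)^{\pm\alpha}\le C$ for a small $\alpha(n)\le\min(\beta,1)$. Set
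$$\Lambda=\max\Big\{CH_{B_1(p)},\ \max_k\frac{s_k}{r_k},\ \max_k\frac{r_k}{s_k}\Big\}.$$
Propositions 4 and 5 complete the proof. ∎

## 6. Blow-ups

For $T\ge2$ let $E=\{x\in B_1(p):\Lambda(x)\le T\}$, and let $G$ be the set of $x\in E$ such that
$$|B_r(x)\setminus E|\le\eta|B_r(x)|\qquad\text{for all }0<r\le1/T. \tag{10}$$
The set $G$ increases with $T$. The annulus $B_1(p)\setminus B_{1-1/T}(p)$ has relative volume at most $C/T$. By Theorem A and the maximal inequality, $B_1(p)\setminus G$ therefore has relative volume at most $CT^{-\alpha}$. We define $G_\varepsilon=G$ with $T=(C/\varepsilon)^{1/\alpha}$. In $M_i$ we write $E^i$ for $E$.

### Proof of Theorem B(a)

For the splitting and the diameter bounds we assume only that $q_i\in E^i$. Let $(Y,\nu)$ be a sublimit. Since $s_k(q_i)/\sigma_i\to\infty$, Lemma 1(c) gives $Y=\mathbb R^k\times K$ and $\nu=\mathcal L^k\otimes\mu$. Let $(0,o)$ be the base point.

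Put $P(r)=\prod_{k<j\le l}\min(r,a_j)$. If $z\in Y$ is a limit of points of $E^i$, then Theorem A gives
$$T^{-2}\le\frac{\nu(B_r(z))}{r^kP(r)/P(1)}\le T^2\qquad\text{for all }r>0. \tag{11}$$
Since $\nu(B_r((0,o)))\asymp r^k\mu(B_r(o))$, it follows that
$$\frac{\mu(B_r(o))}{\mu(B_a(o))}\le CT^4\frac{P(r)}{P(a)}\qquad\text{for all }r,a>0. \tag{12}$$

Let $a>0$ with $a\ge a_{k+1}$. Letting $r\to\infty$ in (12) gives $\mu(K)\le CT^4\mu(B_a(o))$. If $z\in K$ and $d=d(z,o)>a$, then Bishop–Gromov at $z$ gives
$$\mu(B_a(o))\le\mu\big(B_{d+a}(z)\setminus B_{d-a}(z)\big)\le\frac{2na}{d}\,\mu(K).$$
Thus $d\le CT^4a$. So $K$ is compact, and $\operatorname{diam}K\le D_0a_{k+1}$ with $D_0=CT^4$.

If $\operatorname{diam}K<r\le a_{k+1}$, then (12) with $a=a_{k+1}$ gives $1\le CT^4r/a_{k+1}$. This proves the lower diameter bound.

Now let $q_i\in G^i_\varepsilon$. By (10), a Hausdorff sublimit of the sets $E^i\cap B_{\sigma_i}(q_i)$ has positive $\nu$-measure. At each of its points, (11) shows that $r^{-l}\nu(B_r(z))$ stays between two positive constants as $r\to0$. By (R4), $\dim Y=l$, and so $\dim K=l-k$. ∎

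A splitting $\mathbb R^k\times K$ with $K$ compact determines $K$ and its normalized measure. Indeed, every line has constant $K$-component, so $K$ is the space of the intrinsically defined leaves $\mathbb R^k\times\{z\}$.

### Proof of Theorem B(b)

If $k=0$, both $K$ and $K'$ are the limit of the whole rescaled manifolds, so they agree. Assume $1\le k<n$.

Enlarge $D_0=CT^4$ so that $D_0\ge T/\eta$, and replace $\sigma_i$ by $D_0r^i_{k+1}$. This divides $d_{GW}(K,K')$ by $(D_0a_{k+1})^2$. By the preceding proof, all compact factors obtained at points of $E^i$ now have diameter at most $1$.

We work in $N_i=\sigma_i^{-1}M_i$ and usually omit the index $i$. Choose $k$-charts $u,u'$ at $q,q'$ of radius $r_k^i/T$ in $M_i$, and rescale them. Their radius in $N_i$ is $s=r_k^i/(T\sigma_i)\to\infty$.

**Step 1. Condition (4) holds with $\rho=1$.** In this step we use the original metric. Suppose that $0<d=d(q,y)\le\eta r_k/T$ and $|u(y)|\le d/2$. By Lemma 2 and (10), some $z\in E$ has $s_{k+1}(z)\ge\eta d$. Hence $d\le Tr_{k+1}/\eta\le\sigma_i$, as claimed.

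**Step 2. A function that measures the compact factor.** Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $y\in B_{\eta s}(q)$ define
$$\omega(y,z)=\zeta\big(d(y,z)/4\big)\,\zeta\big(|u(y)-u(z)|\big),\qquad \chi(z,z')=d(z,z')^2-|u(z)-u(z')|^2.$$
Since $|du|\le L$, we have $\int\omega(y,z)\,dz\asymp|B_4(y)|$. Let $\mu_y$ be the probability measure proportional to $\omega(y,z)\,dz$. Put
$$\mathcal K(y)=(B_5(y),\chi,\mu_y),\qquad F(y)=d_{GW}(\mathcal K(y),K).$$
For two triples on the same space with $|\chi_0|,|\chi_1|\le C$, coupling the common part of the measures diagonally gives
$$d_{GW}\le\iint|\chi_0-\chi_1|\,d\mu_0\,d\mu_0+C\|\mu_0-\mu_1\|_{TV}. \tag{13}$$
In particular, $F$ is Lipschitz. Also $0\le F\le C$.

We need one observation about limits. Suppose that $(N_i,y_i)\to\mathbb R^k\times\tilde K$ with $\operatorname{diam}\tilde K\le1$. Suppose also that $u_i-u_i(y_i)$ converges to $(\xi,z)\mapsto A\xi$, where $A$ is symmetric and $|A^2-I|\le\vartheta\le\frac12$. Then
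$$\limsup_i d_{GW}(\mathcal K(y_i),\tilde K)\le C\vartheta. \tag{14}$$
To see this, note that the measures $\mu_{y_i}$ converge weakly and the functions $\chi$ converge uniformly. So the triples converge in $d_{GW}$. Where $|A\xi|<1$, the distance to the base point is at most $\sqrt3$, so the first factor of $\omega$ equals $1$. The limit measure is therefore the product of a probability measure on $\{|\xi|\le\sqrt2\}$ and the measure of $\tilde K$. On its support, $|\chi-d_{\tilde K}^2|\le8\vartheta$. This proves (14).

By Lemma 1(c), we may apply (14) with $A=I$ and $\tilde K=K$ along subsequences of any $y_i\in B_4(q_i)$. Therefore
$$\sup_{B_4(q)}F\to0. \tag{15}$$

**Step 3. The derivative of $F$ along $\nabla u_a$.** The local flow $\Phi_t$ of $\nabla u_a$ preserves volume. Let $e(z,z')$ be the integral of $|\operatorname{Hess}u|$ along $\gamma_{zz'}$. For distinct $z,z'$ with $z'\notin\operatorname{Cut}(z)$, the first variation formula and the bound $|\nabla\Gamma_u|\le C|\operatorname{Hess}u|$ give, at $t=0$,
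$$\Big|\frac d{dt}d(\Phi_tz,\Phi_tz')\Big|+\Big|\frac d{dt}\big(u(\Phi_tz)-u(\Phi_tz')\big)\Big|\le Ce(z,z').$$
The corresponding difference quotients are uniformly bounded, because $|du|\le L$.

Pull $\mathcal K(\Phi_ty)$ back by $\Phi_t$. Its function becomes $\chi(\Phi_tz,\Phi_tz')$, and its measure becomes proportional to $\omega(\Phi_ty,\Phi_tz)\,dz$. By (13) and dominated convergence, at each point $y$ where $F$ is differentiable,
$$|\langle\nabla F,\nabla u_a\rangle|(y)\le C\operatorname{avg}_{z\in B_4(y)}e(y,z)+C\operatorname{avg}_{z,z'\in B_4(y)}e(z,z').$$
Integrate over a unit ball $B_1(y_0)\subset B_{\eta s}(q)$ and apply (R5) on $B_5(y_0)$. This gives
$$\int_{B_1(y_0)}|du(\nabla F)|\le C\int_{B_{10}(y_0)}|\operatorname{Hess}u|.$$
For $2\le r<\eta s/4$, sum over a maximal $1$-separated subset of $B_{2r}(q)$. The balls $B_{10}(y_0)$ have bounded overlap, so
$$\operatorname{avg}_{B_{2r}(q)}|du(\nabla F)|\le C\operatorname{avg}_{B_{2r+10}(q)}|\operatorname{Hess}u|\le C/s.$$
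By Step 1 and (5), $|\bar F'(r)|\le C/s$ in this range. By (15), $\bar F(2)\to0$. Hence, uniformly for $1\le R\le cs$,
$$\operatorname{avg}_{B_R(q)}F\le C\bar F(2LR)\le CR/s+o(1). \tag{16}$$
The same estimate holds around $q'$ for the function $F^*$ defined from $u'$ and $K'$.

**Step 4. Comparison at a common point.** Put $R=1+d_{N_i}(q,q')$. After passing to a subsequence,
$$R/s\to\theta:=T\liminf_i d_{M_i}(q_i,q_i')/r_k^i.$$
We claim that $d_{GW}(K,K')\le C\theta$. Since $d_{GW}(K,K')\le1$, we may assume that $\theta$ is smaller than any given dimensional constant.

The ball $B_R(q)$ fills a definite fraction of $B_{2R}(q')$. By (10), (16) and Lemma 1(b), we can choose $z_i\in E^i\cap B_R(q)$ such that
$$F(z_i)+F^*(z_i)\le CR/s+o(1),\qquad |\Gamma_u(z_i)-I|+|\Gamma_{u'}(z_i)-I|\le CR/s,$$
and such that both normalized maps are charts at $z_i$ of radius $cs$.

A subsequence of $(N_i,z_i)$ converges to $\mathbb R^k\times\tilde K$ with $\operatorname{diam}\tilde K\le1$. By Lemma 1(c) and the uniqueness of the compact factor, (14) applies to both $u$ and $u'$ with $\vartheta=C\theta$. Thus
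$$d_{GW}(K,\tilde K)+d_{GW}(K',\tilde K)\le C\theta.$$
This proves the claim. Undoing the rescaling gives (b) with the constant $CD_0^2T\le C\varepsilon^{-C}$. ∎

### Proof of Corollary C

Consider any subsequence along which $r_j^i\to b_j$ for all $j$. By Theorem A, at a limit $x$ of points of $G^i_{1/2}$, the measure $\nu(B_r(x))$ has order $r^{\#\{j:b_j>0\}}$ as $r\to0$. Such points form a set of positive measure, so (R4) gives $\#\{j:b_j>0\}=k$. Hence $\inf_ir_k^i>0$ and $r_{k+1}^i\to0$. Theorem B(a) with $\sigma_i=r^i_{k+1}$, applied along subsequences on which all $r_j^i/\sigma_i$ converge, proves the first assertion.

Pass to a subsequence along which, for every integer $m\ge2$, the closures of $G^i_{1/m}$ converge to a compact set $X_{1/m}$. Then $\nu(X_{1/m})\ge1-1/m$. For each point $x'$ of a countable dense subset of $X_{1/m}$, choose points of $G^i_{1/m}$ converging to $x'$. By a diagonal argument, we may assume that the blow-ups at all these points converge. Call their compact factors $K(x',m)$.

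Let $q_i\in G^i_{1/m}$ converge to $x$, and let $K$ be the compact factor of any sublimit. Theorem B(b) gives
$$d_{GW}(K,K(x',m))\le \frac{Cm^C}{\inf_ir^i_k}\,d(x,x').$$
Letting $x'\to x$ shows that $K$ depends neither on the points $q_i$ nor on the sublimit. Since the good sets are nested, it does not depend on $m$ either. Call it $K_x$. Theorem B(b) gives the Lipschitz bound. For general $\varepsilon$, set $X_\varepsilon=X_{1/m}$ with $m=\lceil1/\varepsilon\rceil$. ∎

## 7. Examples

### The growth of $D$

Take the cones $dr^2+\delta^2r^2d\theta^2$, smoothed with nonnegative curvature within distance $o(1)$ of the tip. As $\delta\to0$ they converge to $[0,\infty)$ with measure $2r\,dr$. The compact factor over $r>0$ is a circle of length proportional to $r$.

For small $\varepsilon$, a subset of the unit ball of relative volume $1-\varepsilon$ meets both $\{\sqrt\varepsilon\le r\le2\sqrt\varepsilon\}$ and $\{r\ge\frac12\}$. So any constant in Jansen's theorem satisfies $D\ge\frac12\varepsilon^{-1/4}$.

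### Proof of Theorem D

We use a thin sphere of large dimension to create positive Ricci curvature, as in [W]. Fix a smooth function $\tau$ on $\mathbb R/\mathbb Z$ that vanishes exactly on $[0,\frac12]$. For $r\in[0,\pi]$ put
$$\rho=(\sin^2r+\delta^2)^{1/2},\qquad w=(\rho^2+\tau(t)^2)^{1/2},$$
$$b=\rho^{-\delta^2},\qquad h=(\delta/\rho)^{1/2}\sin r,\qquad f=\kappa w,$$
where $\kappa>0$ will be chosen below. Define
$$g_\delta=b^2dt^2+\delta^2\big(dr^2+h^2g_{S^m}+f^2g_{S^2}\big).$$
At $r=0$ and $r=\pi$, the function $h$ is odd with $|h'|=1$, while $b$ and $f$ are even and positive. So $g_\delta$ is a smooth metric on $S^1\times S^{m+1}\times S^2$. Since $b\to1$ uniformly, we may assume $\frac12\le b\le2$ and $\delta\le1$.

Let $\ell=\rho'/\rho=\sin r\cos r/\rho^2$. Use the frame $e_0=b^{-1}\partial_t$, $e_1=\delta^{-1}\partial_r$, and write $R_{S^m}$ and $R_{S^2}$ for the Ricci eigenvalues along the spheres. The warped product formulas give
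$$\begin{aligned}
R_{00}&=\ell'-\delta^2\ell^2+m\ell\frac{h'}h+2\ell\frac{f_r}f-\frac{2f_{tt}}{b^2f},\\
\delta^2R_{11}&=\delta^2\ell'-\delta^4\ell^2-m\frac{h''}h-2\frac{f_{rr}}f,\\
\delta R_{01}&=-\frac{2(f_{tr}+\delta^2\ell f_t)}{bf},\\
\delta^2R_{S^m}&=(m-1)\frac{1-h'^2}{h^2}-\frac{h''}h+\delta^2\ell\frac{h'}h-2\frac{h'f_r}{hf},\\
\delta^2R_{S^2}&=\frac{1-f_r^2}{f^2}-\frac{f_{rr}}f+\delta^2\ell\frac{f_r}f-m\frac{h'f_r}{hf}-\frac{\delta^2}{b^2}\Big(\frac{f_{tt}}f+\frac{f_t^2}{f^2}\Big).
\end{aligned}$$
All other mixed components vanish.

Put $\xi=\sin^2r/\rho^2\in[0,1)$. Direct differentiation gives
$$\frac{h'}h=\Big(1-\frac\xi2\Big)\cot r,\qquad \frac{f_r}f=\frac{\sin r\cos r}{w^2},\qquad \ell'=(1-2\xi)\frac{\cos^2r}{\rho^2}-\xi,$$
and
$$-\frac{h''}h=1-\frac\xi2+\Big(\frac32-\frac{5\xi}4\Big)\frac{\cos^2r}{\rho^2}\ge\frac1{4\rho^2}.$$
Also $h^2\le\sin^2r$ and $1-h'^2\ge1-\delta/\rho\ge\sin^2r/(2\rho^2)$. It follows that
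$$\frac{1-h'^2}{h^2}\ge\frac1{2\rho^2},\qquad \ell\frac{h'}h\ge\frac{\cos^2r}{2\rho^2}\ge\frac{\rho^{-2}-1}2,\qquad \ell\frac{f_r}f\ge0,\qquad \frac{h'f_r}{hf}\le\frac1{w^2}.$$
Moreover $|\ell|\le\rho^{-1}$, $|\ell'|\le\rho^{-2}$ and $w\ge\rho$.

The function $w$ is the norm of the vector $(\sin r,\delta,\tau(t))$. Hence the first and second partial derivatives of $f$, divided by $f$, are $O(w^{-1})$ and $O(w^{-2})$ respectively, with constants depending only on $\tau$. So there is a constant $A$, depending only on $\tau$, such that
$$R_{00}+\frac m2\ge\frac{m/2-A}{\rho^2},\qquad \delta^2R_{11}\ge\frac{m/4-A}{\rho^2},\qquad \delta|R_{01}|\le\frac A{\rho^2},$$
$$\delta^2R_{S^m}\ge\frac{m-5}{2\rho^2},\qquad \delta^2R_{S^2}\ge\frac{\kappa^{-2}-m-A}{w^2}.$$
Choose $m\ge\max(8A,5)$, and then $\kappa$ with $\kappa^{-2}\ge m+A$. Then $(R_{00}+\frac m2)R_{11}\ge R_{01}^2$, and all four lower bounds are nonnegative. Therefore $\operatorname{Ric}\ge-m/2\ge-(n-1)$.

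As $\delta\to0$, we have $b\to1$, $h\to0$ and $f\to\kappa(\sin^2r+\tau^2)^{1/2}$ uniformly. So the manifolds collapse to $\mathbb R/\mathbb Z$. At base points converging to $t$, the metrics $\delta^{-2}g_\delta$ subconverge to $\mathbb R\times K_t$, where $K_t$ is the completion of
$$\big((0,\pi)\times S^2,\ dr^2+\kappa^2(\sin^2r+\tau(t)^2)\,g_{S^2}\big).$$
If $\tau(t)=0$, this is the suspension of $S^2$, which is homeomorphic to $S^3$. Otherwise it is homeomorphic to $S^2\times[0,1]$. ∎

The limit measure on the circle has a positive continuous density. Both topological types therefore occur over sets of positive measure, and neither can be removed by discarding a set of small volume.
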